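\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\lo{{\Lambda^p_u(w)}}
\def\loin{{\Lambda^{p,\infty}_u(w)}}
\def\px{{p(\cdot)}}

\begin{document}

\title[From weak type to strong type for the maximal operator]
{From weak type to strong type for the maximal operator: sharp bounds on
weighted Lorentz spaces, and variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 46E30}
\keywords{Weighted Lorentz spaces, Hardy--Littlewood maximal operator,
variable Lebesgue spaces}

\begin{abstract}
Agora, Antezana and Carro showed that, for $p>1$, the Hardy--Littlewood maximal
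operator $M$ is bounded on $\lo$ as soon as it is of weak type. We prove the
optimal quantitative form of this theorem: the strong-type norm is at most
$C_{p,d}$ times the weak-type norm raised to the power $p'=p/(p-1)$, for all
weights $u$ and $w$. As an application, we show that weak and strong type are
also equivalent on every variable Lebesgue space $L^\px(\R^d)$ with
$\operatorname{ess\,inf}p>1$. The exponent may be unbounded or infinite, so
Diening's averaging criterion extends to its full range.
\end{abstract}

\maketitle

\section{Introduction}

\noindent For a measurable function $f$ on $\R^d$, let
$$
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f(y)|\,dy
$$
be its Hardy--Littlewood maximal function, where $Q$ runs over cubes with sides
parallel to the axes. On several families of spaces, a weak-type estimate for
$M$ improves by itself to a strong-type one. This paper is about the size of
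the resulting bound, and about how far the phenomenon extends.

The model case is due to Muckenhoupt \cite{M}. Let $1<p<\infty$ and let $u$ be
a weight, that is, a positive locally integrable function. Then both the weak
and the strong type of $M$ on $L^p(u)$ are equivalent to
$$
[u]_{A_p}:=\sup_Q\Big(\frac1{|Q|}\int_Qu\Big)
\Big(\frac1{|Q|}\int_Qu^{1-p'}\Big)^{p-1}<\infty .
$$
The weak-type norm is comparable to $[u]_{A_p}^{1/p}$, and Buckley \cite{B}
bounded the strong-type norm by a multiple of $[u]_{A_p}^{1/(p-1)}$, which is
the power $p'$ of that quantity. On the classical Lorentz spaces
$\Lambda^p(w)$, the strong type was characterized by Ari\~no and Muckenhoupt
\cite{AM}, and for $p>1$ it again follows from the weak type \cite{N}.

\medskip

Weighted Lorentz spaces contain both families. Given weights $u$ on $\R^d$ and
$w$ on $\R^+$, put $W(t)=\int_0^tw$ for $0\le t\le\infty$ and $u(E)=\int_Eu$.
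The space $\Lambda^{p,r}_u(w)$ is defined by the functional
$$
\|f\|_{\Lambda^{p,r}_u(w)}
=\Big(\int_0^\infty r\,t^{r-1}\,W\big(u(\{|f|>t\})\big)^{r/p}\,dt\Big)^{1/r}
$$
if $0<r<\infty$, and by $\sup_{t>0}t\,W(u(\{|f|>t\}))^{1/p}$ if $r=\infty$. We
write $\lo=\Lambda^{p,p}_u(w)$. The following is known.

\begin{theorem}[\cite{CRS,AAC}]\label{known}
Let $1<p<\infty$ and suppose that $W(2t)\le CW(t)$ for all $t>0$. Then
$M:\lo\to\loin$ is bounded if and only if $M:\lo\to\lo$ is bounded. Both are
equivalent to the existence of $q\in(0,p)$ and $C_0$ such that
\begin{equation}\label{raposo}
W\Big(u\Big(\bigcup_jQ_j\Big)\Big)\le
C_0\max_j\Big(\frac{|Q_j|}{|S_j|}\Big)^q\;W\Big(u\Big(\bigcup_jS_j\Big)\Big)
\end{equation}
for all finite families of cubes $Q_j$ and sets $S_j\subset Q_j$ of positive
measure.
\end{theorem}

Carro, Raposo and Soria \cite{CRS} proved that \eqref{raposo} characterizes the
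strong type; see also \cite{LP}. The passage from weak to strong type is the
theorem of Agora, Antezana and Carro \cite{AAC}, preceded by \cite{AACS} for
$d=1$. Their result is qualitative. Its proof uses the weak-type norm $K$
twice, and rests on the decay of the factor $K^{2p}(1+\log\frac1\la)^{1-p}$,
which becomes small only when $\log\frac1\la$ is of order $K^{2p'}$. Our main
result gives the exact dependence on $K$.

\begin{theorem}\label{main}
Let $1<p<\infty$, let $u$ and $w$ be arbitrary weights, and suppose that
$K=\|M\|_{\lo\to\loin}$ is finite. Then
\begin{equation}\label{buckley}
\|M\|_{\lo\to\lo}\le C_{p,d}\,K^{p'},
\end{equation}
and \eqref{raposo} holds with $q=p-c_{p,d}K^{-p'}$ and $C_0=C_{p,d}K^p$. More
generally, for $0<r\le s\le\infty$,
\begin{equation}\label{scale}
\|M\|_{\Lambda^{p,r}_u(w)\to\Lambda^{p,s}_u(w)}\le C_{p,r,s,d}\,K^{e},
\qquad e=1+p'\Big(\frac1s+\Big(\frac1p-\frac1r\Big)_+\Big).
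\end{equation}
For every $p,r,s$ and $d$ the exponent $e$ is the smallest possible, and the
order $K^{-p'}$ of $p-q$ is also optimal.
\end{theorem}

The constants do not depend on the weights, not even through the doubling
constant of $W$. For $w=1$, \eqref{buckley} is Buckley's theorem, the value of
$q$ corresponds to the quantitative openness of $A_p$ (see \cite{HPR}), and the
case $r=s$ of \eqref{scale} follows from \cite{ADNOP}. Those results are based
on the dual weight $u^{1-p'}$, which plays no role in our upper bounds.

\medskip

The question answered by Theorem \ref{known} makes sense on any Banach function
space $X$. We say that $M$ is of \emph{weak type on $X$} if
$\la\|\chi_{\{Mf>\la\}}\|_X\le C\|f\|_X$ for all $f$ and $\la>0$. Let
$p:\R^d\to[1,\infty]$ be measurable, with essential infimum $p_-$ and essential
supremum $p_+$. The space $L^\px$ is defined by
$$
\|f\|_\px=\inf\{t>0:\rho(f/t)\le1\},\qquad
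\rho(f)=\int_{\R^d}|f(x)|^{p(x)}dx,
$$
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. For
$1<p_-\le p_+<\infty$, Diening \cite{D} proved that $M$ is bounded on $L^\px$
if and only if the averaging operators
$$
T_\F f=\sum_{Q\in\F}\Big(\frac1{|Q|}\int_Q|f|\Big)\chi_Q
$$
are bounded uniformly over all families $\F$ of pairwise disjoint cubes.
Lerner found further criteria in the same range \cite{L2,L3,L5}, and
characterized the weak type for radially decreasing exponents \cite{L1}.
Sufficient conditions that allow $p_+=\infty$ are given in \cite{ADK,DHHR}. We
obtain the full analogue of Theorem \ref{known}.

\begin{theorem}\label{variable}
Let $p:\R^d\to[1,\infty]$ be measurable, with $p_->1$. The following are
equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ is bounded on $L^\px$.
\item The operators $T_\F$ are uniformly bounded on $L^\px$.
\item $M$ is of weak type on $L^\px$.
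\item There are $B\ge1$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{halo}
\|\chi_{\bigcup_jQ_j}\|_\px\le B\,\theta^{-\gamma}\|\chi_S\|_\px
\end{equation}
whenever $0<\theta\le1$, $S$ is measurable, and $(Q_j)$ is a countable family
of cubes with $|S\cap Q_j|\ge\theta|Q_j|$ for all $j$.
\end{enumerate}
\end{theorem}

The hypothesis $p_->1$ is necessary for (i) (see \cite{DHHR}), so no exponent
is left out. To our knowledge, (iii)$\Rightarrow$(i) is new even for bounded
exponents, and (ii)$\Rightarrow$(i) is new for $p_+=\infty$.

One might hope for a single theorem covering all $r$-convex and $s$-concave
spaces, $1<r\le s<\infty$; for (ii)$\Rightarrow$(i) this was asked by Nieraeth
\cite{Ni}. However, Gon\c calves, Oikari and Roberts \cite{GOR} have shown that
this implication fails on weighted variable Lebesgue spaces. We complement
their result with an unweighted example in every dimension.

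\begin{proposition}\label{example}
For every $d\ge1$ there is a Musielak--Orlicz space $L^\Phi(\R^d)$ on which the
operators $T_\F$ are uniformly bounded and $M$ is of weak type, but $M$ is
unbounded. One can take $\Phi(x,t)=t^3/3$ for $t\le1$, with $\Phi(x,t)/t^2$
nondecreasing and $\Phi(x,t)/t^4$ nonincreasing in $t$.
\end{proposition}

\subsection*{Notation}
We write $f_Q$ for the mean of $f$ on $Q$, and $A\lesssim B$ for $A\le CB$;
$A\approx B$ means that both $A\lesssim B$ and $B\lesssim A$. In Section 2, $C$
depends only on $p,r,s,d$. The maximal operator of a dyadic lattice $\D$ is
denoted by $M^\D$. There are $3^d$ lattices $\D_i$ such that (see \cite{LN})
\begin{equation}\label{lattices}
Mf\le C_d\max_iM^{\D_i}f .
\end{equation}
For $0\le f\in L^1$, the set $\{M^\D f>\la\}$ is the disjoint union of its
\emph{stopping cubes}, the maximal $Q\in\D$ with $f_Q>\la$. They satisfy
$f_Q\le2^d\la$.

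\section{Proof of the main result}

\noindent From \cite{AAC}, which builds on \cite{N,LP}, we take the idea of
testing the weak-type inequality on a truncated maximal function in order to
gain a logarithm. Here this is done for general functions instead of
characteristic ones, and the term containing $Mf$ is absorbed instead of being
estimated a second time. We need two lemmas. The first relies on Stein's
reverse weak-type inequality \cite{S}, whose short proof we include.

\begin{lemma}\label{dichotomy}
Let $f\ge0$ be bounded, $\la>0$ and $N\ge1$. Put
$$
g=f\chi_{\{\la/4<f\le2^N\la\}},\qquad h=\min(Mf,2^N\la)\,\chi_{\{Mf>\la\}} .
$$
Then
$\{Mf>\la\}\subset\big\{M\big(\max(4g,\,2^{d+2}N^{-1}h)\big)>\la\big\}$.
\end{lemma}

\begin{proof}
Let $Q$ be a cube with $f_Q>\la$ and $g_Q\le\la/4$. It suffices to show that
$h_Q>2^{-d-2}N\la$. By the choice of $Q$,
$$
\int_{Q\cap\{f>2^N\la\}}f>\frac\la2\,|Q| .
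$$
We claim that
$$
|Q\cap\{Mf>t\}|\ge2^{-d-1}\frac\la t\,|Q|,\qquad \la<t<2^N\la .
$$
If $f_Q>t$, then $Q\subset\{Mf>t\}$ and the claim is clear. Otherwise, the
Calder\'on--Zygmund decomposition in $Q$ gives disjoint cubes $R\subset Q$ with
$t<f_R\le2^dt$, which cover almost all of $Q\cap\{f>t\}$. They lie in
$\{Mf>t\}$, and $\sum|R|\ge2^{-d}t^{-1}\int_{Q\cap\{f>t\}}f$. This proves the
claim. Since $\{h>t\}=\{Mf>t\}$ for these $t$, integration gives
$h_Q\ge2^{-d-1}\la N\log2>2^{-d-2}N\la$.
\end{proof}

The second lemma replaces the quasi-triangle inequality, and so keeps the
doubling constant of $W$ out of the estimates.

\begin{lemma}\label{thinning}
Let $K$ be as in Theorem \ref{main}. For all bounded $g,h\ge0$ and $\la>0$,
$$
\la^p\,W\big(u(\{M(\max(g,h))>\la\})\big)
\le(2K)^p\big(\|g\|_\lo^p+\|h\|_\lo^p\big).
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $f=\max(g,h)$ has bounded support.
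Let $Z_n=\{x:\lfloor nx_1\rfloor\text{ is even}\}$ and $f_n=2f\chi_{Z_n}$. We
have $\int_{Z_n}\psi\to\frac12\int\psi$ for every $\psi\in L^1$. Hence
$(f_n)_Q\to f_Q$ for every cube, so that $Mf\le\liminf Mf_n$. Also,
$u(\{f_n>2t\})\to\frac12u(\{f>t\})$ for every $t>0$. Apply the weak-type
inequality to $f_n$. As $W$ is continuous and increasing, Fatou's lemma and
dominated convergence give
$$
\la^p\,W\big(u(\{Mf>\la\})\big)\le
(2K)^p\int_0^\infty p\,t^{p-1}\,W\big(\tfrac12u(\{f>t\})\big)\,dt .
$$
To finish, note that
$\frac12u(\{f>t\})\le\max\big(u(\{g>t\}),u(\{h>t\})\big)$.
\end{proof}

We state the central estimate for general set functions, since it will be used
again in Section 3. Let $\nu$ be a monotone function on the measurable subsets
of $\R^d$, with values in $[0,\infty]$ and $\nu(\emptyset)=0$, which is
continuous along increasing sequences of sets. Fix $1<p<\infty$. Given $f$, put
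$\|f\|_\nu^p=\int_0^\infty p\,t^{p-1}\nu(\{|f|>t\})\,dt$ and
$$
\alpha_k=2^{kp}\,\nu(\{Mf>2^k\}),\qquad
\beta_k=2^{kp}\,\nu(\{|f|>2^k\}),\qquad k\in\Z .
$$

\begin{proposition}\label{core}
Suppose that, for some $A\ge1$, all bounded $g,h\ge0$ and all $\la>0$,
\begin{equation}\label{two}
\la^p\,\nu\big(\{M(\max(g,h))>\la\}\big)\le A^p\big(\|g\|_\nu^p+\|h\|_\nu^p\big).
\end{equation}
Let $N$ be the least positive integer with $N^{p-1}\ge4(2^{d+3}A)^p$, so that
$N\approx A^{p'}$. Then, for every measurable $f$ and every $k\in\Z$,
\begin{equation}\label{convolution}
\alpha_k\le8\,(8A)^p\sum_{j\ge k-2}2^{-(j-k)/N}\beta_j .
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity it is enough to prove \eqref{convolution} for $k=0$. By the
continuity of $\nu$ we may assume that $f$ is nonnegative and bounded. Put
$$
S=\sum_{k\ge0}2^{-k/N}\alpha_k,\qquad T=\sum_{j\ge-2}2^{-j/N}\beta_j,
$$
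and assume that $T<\infty$. Only finitely many terms of $S$ are nonzero. They
are finite by \eqref{two}, because
$\{Mf>1\}\subset\{M(f\chi_{\{f>1/2\}})>1/2\}$ and $\nu(\{f>1/2\})<\infty$.
Thus $S<\infty$.

Let $g$ and $h$ be the functions of Lemma \ref{dichotomy} for $\la=2^k$.
Splitting the integrals at the powers of $2$, we get
$$
\|g\|_\nu^p\le2^p\sum_{j=k-2}^{k+N-1}\beta_j,\qquad
\|h\|_\nu^p\le2^p\sum_{j=k}^{k+N-1}\alpha_j .
$$
That lemma, \eqref{two} and the choice of $N$ now yield
\begin{equation}\label{recursion}
\alpha_k\le(8A)^p\sum_{j=k-2}^{k+N-1}\beta_j
+\frac1{4N}\sum_{j=k}^{k+N-1}\alpha_j .
\end{equation}
Multiply by $2^{-k/N}$ and sum over $k\ge0$. In both sums
$2^{-k/N}\le2\cdot2^{-j/N}$. Each $j$ occurs at most $N+2\le3N$ times in the
first sum, and at most $N$ times in the second. Therefore
$S\le6N(8A)^pT+S/2$, that is, $S\le12N(8A)^pT$. Returning to \eqref{recursion}
with $k=0$, we conclude that
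$$
\alpha_0\le2(8A)^pT+\frac S{2N}\le8(8A)^pT. \qedhere
$$
\end{proof}

\begin{corollary}\label{open}
Under the hypotheses of Proposition \ref{core}, let $0<\theta\le1$ and let
$(Q_j)$ be countably many cubes with $|S\cap Q_j|\ge\theta|Q_j|$. Then
$$
\nu\Big(\bigcup_jQ_j\Big)\lesssim A^p\,\theta^{-(p-1/N)}\,\nu(S).
$$
\end{corollary}

\begin{proof}
For $f=2\theta^{-1}\chi_S$ we have $\bigcup Q_j\subset\{Mf>1\}$. Apply
\eqref{convolution} with $k=0$. The right-hand side is a geometric sum over
$2^j<2/\theta$, with ratio $2^{p-1/N}\ge2^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bounds.} Testing on $\chi_Q$ shows that $K\ge1$. By Lemma
\ref{thinning}, the set function $\nu(E)=W(u(E))$ satisfies \eqref{two} with
$A=2K$, and then $N\approx K^{p'}$. Corollary \ref{open} gives the assertion
about \eqref{raposo}. Next,
$$
\|f\|^p_{\Lambda^{p,r}_u(w)}\approx\|\beta\|_{\ell^{r/p}},\qquad
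\|Mf\|^p_{\Lambda^{p,s}_u(w)}\approx\|\alpha\|_{\ell^{s/p}},
$$
and the kernel $\omega=(2^{-i/N})_{i\ge-2}$ in \eqref{convolution} satisfies
$\|\omega\|_{\ell^m}\le C_mN^{1/m}$ for $0<m\le\infty$. If $r\ge p$, Young's
inequality gives
$$
\|\alpha\|_{\ell^{s/p}}\lesssim K^pN^{1+p/s-p/r}\|\beta\|_{\ell^{r/p}} .
$$
If $r<p$, we use Minkowski's inequality when $s\ge p$, and the subadditivity of
$t^{s/p}$ when $s<p$, to obtain
$$
\|\alpha\|_{\ell^{s/p}}\lesssim
K^p\|\omega\|_{\ell^{s/p}}\|\beta\|_{\ell^{\min(1,s/p)}}
\lesssim K^pN^{p/s}\|\beta\|_{\ell^{r/p}} .
$$
This proves \eqref{scale}. For $r=s=p$ we have $e=1+p'/p=p'$, which is
\eqref{buckley}.

\smallskip
\emph{Optimality.} Take $w=1$. Write $y=\max_i|x_i|^d$, so that
$Q_R=\{y\le R\}$ is a cube of measure $2^dR$. For an integer $n\ge2$, let
$$
u=1\ \text{ on }Q_1,\qquad u=\big(n\,y^{1-1/n}\big)^{p-1}\ \text{ off }Q_1 .
$$
For $R\ge1$, the mean of $u^{1-p'}$ on $Q_R$ equals $R^{1/n-1}$. So the $A_p$
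product on $Q_R$ is at most $n^{p-1}$. An arbitrary cube either lies in such a
$Q_R$ of comparable measure, or else $\max(1,y)$ is comparable to a constant on
it. In the latter case $\sup u\lesssim n^{p-1}\inf u$ on the cube. Hence
$$
K\approx[u]_{A_p}^{1/p}\lesssim n^{1/p'} .
$$
Observe that $u(Q_R)\approx n^{p-1}R^p$ for $2\le R\le4^n$. Consider
$$
f_1=\chi_{Q_1},\qquad f_2=\frac1{ny}\,\chi_{\{1<y\le2^n\}} .
$$
For the function $nf_2$ we have $\beta_j=0$ if $j\ge0$, and
$\beta_j\lesssim n^{p-1}\min(1,2^{(j+n)p})$ if $j<0$. Thus
$$
\|f_1\|_{\Lambda^{p,r}_u(1)}\approx1,\qquad
\|f_2\|_{\Lambda^{p,r}_u(1)}\lesssim n^{1/r-1/p} .
$$
Both functions satisfy $Mf\ge(\log2)/R$ on $Q_R$ for $R\ge2^n$. Taking $R=2^i$,
we find that $\alpha_{-i-1}\gtrsim n^{p-1}$ for $n\le i\le2n$, and so
$\|Mf\|_{\Lambda^{p,s}_u(1)}\gtrsim n^{1/p'+1/s}$ in both cases. The norm in
\eqref{scale} is therefore at least $c\,n^{e/p'}$, and letting $n\to\infty$
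shows that $e$ cannot be lowered. Finally, \eqref{raposo} for $Q_1\subset Q_R$,
with $R\to\infty$, forces $p-q\le(p-1)/n\lesssim K^{-p'}$.
\end{proof}

Lemmas \ref{dichotomy} and \ref{thinning} hold with the same proofs if cubes
are replaced by rectangles with sides parallel to the axes. So
\eqref{buckley} and \eqref{scale} are also valid for the strong maximal
operator, with $K$ its own weak-type norm.

\section{Variable Lebesgue spaces}

\noindent We turn to Theorem \ref{variable}. Corollary \ref{open} will give
(iii)$\Rightarrow$(iv). The work lies in (iv)$\Rightarrow$(i), because
\eqref{halo} sees only one level of a function at a time. We convert it into a
modular inequality whose errors are summable over the levels.

Write $[S]=\|\chi_S\|_\px$. Recall that $L^\px$ has the Fatou property, and
that $\|f\|_\px\le1$ if and only if $\rho(f)\le1$. For $0<q<\infty$, $\mu>0$
and $0\le\tau\le1$, the definition of $\rho$ gives at once:
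\begin{align}
p\ge q\text{ on }S&\ \Longrightarrow\ [S]\le\max(1,|S|)^{1/q};\label{F1}\\
p\ge q\text{ on }S,\ \ \mu[S]\le\tau
&\ \Longrightarrow\ \rho(\mu\chi_S)\le\tau^q;\label{F2}\\
p\le q\text{ on }S,\ \ \rho(\mu\chi_S)\le\tau
&\ \Longrightarrow\ \mu[S]\le\tau^{1/q}.\label{F3}
\end{align}
Fix a finite $p_0\in(1,p_-]$ and a dyadic lattice $\D$, and put $a=2^{d+1}$. In
the next two lemmas we assume (iv). Increasing $\gamma$ if necessary, we also
assume that $\gamma p_0\ge1$.

The first lemma is an estimate of $A_\infty$ type. Its mechanism is close to
the pruning lemma of \cite{L4}, but concavity is available here only on the
sets where $p$ is bounded.

\begin{lemma}\label{thin}
Let $P,J\ge1$ be integers, $L=\lceil(4B)^{2P}\rceil$ and $0<\mu\le1$. Let $G$
be a union of disjoint cubes $Q\in\D$, with $\mu[G]\le1$. If
$D\subset G\cap\{p\le P\}$ satisfies $|D\cap Q|\le a^{-J}|Q|$ for each of these
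cubes, then
$$
\mu[D]\le2^{-\lfloor(J-1)/L\rfloor}+4Ba^J\mu^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $|D|>0$. Note that $\mu^P|D|\le\rho(\mu\chi_G)\le1$. Let
$H_j=\{M^\D\chi_D>a^{-j}\}$. If a cube of $\D$ is not contained in one of the
cubes of $G$, the density of $D$ in it is at most $a^{-J}$. Hence, up to a null
set,
$$
D\subset H_1\subset\dots\subset H_J\subset G .
$$
Moreover $|H_J|\le a^J|D|\le a^J\mu^{-P}$, so \eqref{F1} gives
$[H_J\cap\{p>2P\}]\le a^J\mu^{-1/2}$.

Put $S_i=H_{i+1}\setminus H_i$. If $R$ is a stopping cube of $H_{i+1}$, the
stopping cubes of $H_i$ that meet $R$ lie in $R$. Thus
$|H_i\cap R|\le a^i|D\cap R|\le|R|/2$, and \eqref{halo} gives
$[H_{i+1}]\le2B[S_i]$.

Now let $1\le j\le J-L$. The sets $S_j,\dots,S_{j+L-1}$ are disjoint subsets of
$H_{j+L}$, so one of them satisfies $\rho(\chi_{S_i}/[H_{j+L}])\le1/L$. By
\eqref{F3}, $[S_i\cap\{p\le2P\}]\le[H_{j+L}]/(4B)$. Consequently
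$$
[H_j]\le2B[S_i]\le\tfrac12[H_{j+L}]+2Ba^J\mu^{-1/2}.
$$
Iterate this $\lfloor(J-1)/L\rfloor$ times, starting from $j=1$, and use
$\mu[G]\le1$.
\end{proof}

In the second lemma we sort cubes according to a median of the exponent.
Quantiles of $p$ on cubes are also used in \cite{L2}.

\begin{lemma}\label{modular}
There are $c\in(0,1)$ and $k_0\ge1$, depending only on $B$ and $d$, with the
following property. Let $k\ge k_0$ be an integer, $\la\in\{2^k,2^{-k}\}$ and
$2^{-\sqrt k}\le\theta<1$. Let $E$ be a bounded set with
$\rho(\la\chi_E)\le1$, and put
$$
G=\{M^\D\chi_E>\theta\},\qquad A=B(2/\theta)^\gamma,\qquad\mu=\la/A .
$$
Then
$$
\rho(c\mu\chi_G)\le64\,\rho(\la\chi_E)+4k^{-2}.
$$
\end{lemma}

\begin{proof}
Throughout, $k$ is large in terms of $B$ and $d$. Note that
$1\le A\le2B\,2^{\sqrt k}$. Let $U$ be a union of stopping cubes $Q$ of $G$,
and let $S$ contain at least half (in measure) of $E\cap Q$ for each of them.
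Then \eqref{halo} gives
\begin{equation}\label{half}
\mu[U]\le\la[S].
\end{equation}
In particular $\mu[G]\le1$. In each of the two cases below, we assign to every
stopping cube a label in $\Gamma=\{1+i/k:i=0,1,2,\dots\}$. We let $G_q$ be the
union of the cubes with label $q$, and put $E_q=E\cap G_q$ and
$m_q=\rho(\la\chi_{E_q})$. Thus $\sum_qm_q\le\rho(\la\chi_E)\le1$.

\smallskip
\emph{Case $\la=2^k$.} Here $\mu\ge1$, and $p<\infty$ a.e.\ on $E$. Label $Q$
by the least $q\in\Gamma$ such that $p\le q$ on at least half of $E\cap Q$.
Then $q\ge p_0>1$, and $p>q-1/k$ on at least half of $E\cap Q$. Hence
$\la^q|E_q|\le4m_q$. Since $A^q\ge\theta^{-\gamma p_0}\ge1/\theta$,
$$
\rho(\mu\chi_{G_q\cap\{p<q\}})\le\mu^q|G_q|\le\la^q\theta|G_q|
\le\la^q|E_q|\le4m_q .
$$
By \eqref{half} and \eqref{F3},
$\mu[G_q]\le\la[E_q\cap\{p\le q\}]\le m_q^{1/q}$. So \eqref{F2} gives
$\rho(\mu\chi_{G_q\cap\{p\ge q\}})\le m_q$. Summing over $q$, we obtain
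$\rho(\mu\chi_G)\le5\rho(\la\chi_E)$.

\smallskip
\emph{Case $\la=2^{-k}$.} Here $\mu\le2^{-k}$. Set
$$
\delta=\frac1{8\log_2(4B)},\quad c=2^{-4/\delta},\quad
P=\lfloor\delta\log_2k\rfloor,\quad\eta=\frac1{\log_2k},\quad
J=\lceil\sqrt k\,\rceil .
$$
Label $Q$ by the largest $q\in\Gamma\cap[1,P]$ such that $p\ge q$ on at least
half of $E\cap Q$. There are at most $k^2$ labels. If $U$ is a union of cubes
with label $q$, then \eqref{half} with $S=E\cap U\cap\{p\ge q\}$ and \eqref{F1}
give
\begin{equation}\label{group}
\mu[U]\le\la\max(1,|E\cap U|)^{1/q}.
\end{equation}
Write $G_q^+=G_q\cap\{p\ge q-\eta\}$ and $G_q^-=G_q\setminus G_q^+$. We
estimate these sets in three steps.

(a) On $G_P^+$ we have $p\ge P-1\ge\frac\delta2\log_2k$. Since $c\mu[G]\le c$,
\eqref{F2} gives
$$
\rho(c\mu\chi_{G_P^+})\le c^{P-1}\le k^{-2}.
$$

(b) Let $q<P$. For each cube with label $q$ we have $p<q+1/k$ on at least half
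of $E\cap Q$. So again $\la^q|E_q|\le4m_q$. Put $\tau=\mu[G_q]\le1$. If
$\tau\le k^{-4}$, then $\rho(\mu\chi_{G_q})\le k^{-4}$ by \eqref{F2}.
Otherwise $\tau>k^{-4}\ge\la$, and \eqref{group} implies
$\tau^q\le\la^q|E_q|$. In that case \eqref{F2} gives
$$
\rho(\mu\chi_{G_q^+})\le\tau^{q-\eta}\le k^{4\eta}\tau^q=16\,\tau^q\le64\,m_q .
$$

(c) Let $q\le P$. We have $\mu^{q-\eta}|G_q^-|\le\rho(\mu\chi_G)\le1$. Let $U$
be the union of the cubes $Q$ with label $q$ for which
$|G_q^-\cap Q|>a^{-J}|Q|$. Then $\max(1,|U|)\le a^J\mu^{\eta-q}$, and by
\eqref{group}
$$
\mu[U]\le A\,a^J\mu^{\eta/q}\le2B\,2^{\sqrt k}\,a^J\,2^{-k/(\log_2k)^2}\le k^{-4}.
$$
Lemma \ref{thin} applies to the subset $D=G_q^-\setminus U$ of $G_q$. The
choice of $\delta$ gives $L\le k^{1/4}+1$, and hence
$$
\mu[D]\le2^{-\lfloor(J-1)/L\rfloor}+4Ba^J2^{-k/2}\le k^{-4}.
$$
By \eqref{F2}, $\rho(\mu\chi_{G_q^-})\le2k^{-4}$.

Adding (a), (b) and (c) over all labels, we get
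$\rho(c\mu\chi_G)\le k^{-2}+64\sum_qm_q+3k^2\cdot k^{-4}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variable}]
(i)$\Rightarrow$(ii) holds because $T_\F f\le Mf$.

(ii)$\Rightarrow$(iii). Let $f\ge0$ be bounded with bounded support, and let
$\F$ consist of the stopping cubes of $\{M^\D f>\la\}$. Then
$\la\chi_{\{M^\D f>\la\}}\le T_\F f$. Now use \eqref{lattices} and the Fatou
property.

(iii)$\Rightarrow$(iv). We apply Section 2 with the exponent $p_0$ and
$\nu(S)=[S]^{p_0}$. Let $g\ge0$ be bounded and $E_j=\{2^j<g\le2^{j+1}\}$. If
$t^{p_0}=\sum_j(2^{j+1}[E_j])^{p_0}$ is positive and finite, then \eqref{F2}
gives $\rho(g/t)\le\sum_j(2^{j+1}[E_j]/t)^{p_0}=1$. Hence
$\|g\|_\px\le t\lesssim\|g\|_\nu$. Together with (iii) and the triangle
inequality, this proves \eqref{two} for some $A$. Corollary \ref{open} then
gives \eqref{halo} with $\gamma=1-1/(Np_0)$.

(iv)$\Rightarrow$(i). By \eqref{lattices} and the Fatou property, it suffices
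to bound $\|M^\D f\|_\px$ when $f\ge0$ is bounded, has bounded support, and
$\rho(f)\le1$. Let $E_j=\{2^j<f\le2^{j+1}\}$, so that
$\sum_j\rho(2^j\chi_{E_j})\le1$. For $n\ge1$ put
$$
G_{j,n}=\{M^\D\chi_{E_j}>2^{-n}\},\qquad
F_n=\sup_{j\in\Z}2^j\chi_{G_{j,n}},\qquad A_n=B\,2^{(n+1)\gamma}.
$$
Then
$$
M^\D f\le\sum_{j\in\Z}2^{j+1}\sum_{n\ge1}2^{1-n}\chi_{G_{j,n}}
\le8\sum_{n\ge1}2^{-n}F_n .
$$
Let $k_n=\max(k_0,n^2)$. For $|j|<k_n$ we use \eqref{halo}, which gives
$2^j[G_{j,n}]\le A_n$. Let $F_n'$ be the supremum of the remaining terms. By
Lemma \ref{modular},
$$
\rho(cF_n'/A_n)\le\sum_{|j|\ge k_n}\big(64\,\rho(2^j\chi_{E_j})+4j^{-2}\big)\le80 .
$$
Since $\rho$ is convex, $\|F_n'\|_\px\le80A_n/c$. Therefore
$\|F_n\|_\px\lesssim n^22^{\gamma n}$, and
$$
\|M^\D f\|_\px\lesssim\sum_{n\ge1}n^2\,2^{-(1-\gamma)n}<\infty. \qedhere
$$
\end{proof}

\section{A counterexample}

\noindent We modify $L^3$ at a sequence of levels, on the successive stages of
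a Cantor set. The maximal operator collects an error from every stage, whereas
the errors collected by disjoint cubes are controlled by one finite measure.

\begin{proof}[Proof of Proposition \ref{example}]
Let $C_k$ be the $k$th stage of the ternary Cantor set, made of $2^k$ closed
intervals of length $3^{-k}$, and let $D_k=C_k\times[0,1]^{d-1}$. Choose
$1\le k_2<k_3<\cdots$ such that, with $b_j=|D_{k_j}|^{-1/3}$, the intervals
$I_j=(b_j/j,b_j)$ are disjoint subsets of $(1,\infty)$. Put
$$
\varphi_j(t)=\max\big(t^3,\min(b_jt^2,\,jt^4/b_j)\big).
$$
Then $\varphi_j(t)=t^3$ off $I_j$, and $\varphi_j\le b_j^3$ on $I_j$. Define
$\varphi(x,t)=\varphi_j(t)$ if $x\in D_{k_j}$ and $t\in I_j$ for some $j$, and
$\varphi(x,t)=t^3$ otherwise. In $t$, this function is continuous and piecewise
a multiple of $t^2$, $t^3$ or $t^4$. So
$\Phi(x,t)=\int_0^t\varphi(x,\tau)\,d\tau/\tau$ is convex, has the stated
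properties, and satisfies $\varphi/4\le\Phi\le\varphi/2$. We may therefore work
with $\varrho(f)=\int\varphi(x,|f(x)|)\,dx$. In the same way each $\varphi_j$
is comparable to a convex function, and obeys Jensen's inequality with constant
$2$.

Let $t_j=b_j/\sqrt j$ and
$f=\sum_{j\ge2}t_j\chi_{D_{k_j-1}\setminus D_{k_j}}$. Then
$\varrho(f)=\frac12\sum j^{-3/2}<\infty$. On $D_{k_j-1}$ we have
$Mf\ge t_j/3$ a.e., and so
$$
\varrho(3Mf)\ge\sum_{j\ge2}\varphi_j(t_j)\,|D_{k_j}\setminus D_{k_j+1}|
=\frac13\sum_{j\ge2}\frac1j=\infty .
$$
As $\varphi$ is doubling, $Mf\notin L^\Phi$.

Now let $f\ge0$ with $\varrho(f)\le1$, and let $\F$ be a family of disjoint
cubes. Call $Q\in\F$ \emph{$j$-bad} if $f_Q\in I_j$ and
$Q\not\subset D_{k_j}$. A cube is $j$-bad for at most one $j$. If $Q$ is not
bad, Jensen's inequality for $t^3$ or for $\varphi_j$ gives
$\varrho(f_Q\chi_Q)\le2\varrho(f\chi_Q)$. If $Q=I\times Q'$ is $j$-bad and
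$k=k_j$, then
$$
\varrho(f_Q\chi_Q)\le\varrho(f\chi_Q)+\frac{|Q\cap D_k|}{|D_k|}.
$$
It remains to sum the last quotients. Let $\sigma$ be the Cantor measure, and
let $m$ be Lebesgue measure on $[0,1]^{d-1}$.

Suppose first that $I\not\subset C_k$. Then $I$ contains an endpoint of each
component of $C_k$ that it meets. Since $\sigma([0,x])\ge x/2$ for
$0\le x\le1$, symmetry and self-similarity give
$|Q\cap D_k|/|D_k|\le2(\sigma\times m)(Q)$. These cubes contribute at most $2$
in total.

Suppose next that $I\subset C_k$. Then $Q$ has side at most $3^{-k}$ and
$Q'\not\subset[0,1]^{d-1}$. So $Q'\cap[0,1]^{d-1}$ lies within $3^{-k}$ of the
boundary of $[0,1]^{d-1}$. For each $k$, such cubes contribute at most
$2d\,3^{-k}$.

Altogether $\varrho(T_\F f)\le4+d$, so the operators $T_\F$ are uniformly
bounded. The weak type follows as in the implication (ii)$\Rightarrow$(iii) of
Theorem \ref{variable}.
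\end{proof}

\end{document}
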